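\documentclass[12pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\m{\mu}
\DeclareMathOperator{\conv}{conv}
\let\eps\varepsilon

\begin{document}

\title{Property A by counting coarse medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of \v Spakula and Wright that a uniformly locally finite quasigeodesic coarse median space of finite rank has Property A. It combines a criterion for Property A involving only pairwise intersections with a pigeonhole argument in a finite median algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

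Bowditch's coarse median spaces \cite{Bow13} are metric spaces in which every triple of points has a preferred centre, and in which the centres of any finite configuration behave, up to a controlled error, like medians in a CAT(0) cube complex. The rank is finite if the dimensions of these complexes can be kept bounded. Hyperbolic groups and mapping class groups are examples.

\v Spakula and Wright \cite{SW} proved Yu's Property A for every coarse median space of finite rank which is quasigeodesic, uniformly locally finite and of at most exponential growth. This recovers the exactness of mapping class groups, due to Hamenst\"adt \cite{Ham} and Kida \cite{Kida}. The purpose of this note is to give a simpler proof of their theorem (Theorem \ref{thm:main} below).

The proof in \cite{SW} moves each point far towards a basepoint $x_0$, in such a way that it lands close to the intervals from \emph{all} nearby points to $x_0$. Constructing this landing point is the main work: it takes a compactness argument in topological median algebras and a passage to an asymptotic cone. The proof also imports Bowditch's counting estimates for coarse intervals \cite[Section 9]{Bow14}. Arzhantseva, Niblo, Wright and Zhang \cite{ANWZ} later obtained, for geodesic spaces, subexponential asymptotic dimension growth, which implies Property A by a theorem of Ozawa \cite{Oza}. Their proof uses the same landing points.

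Our observation is that, for Property A, it is enough to deal with \emph{two} nearby points $x,y$ at a time. There is then nothing to construct, since the median $\m(x,x_0,y)$ serves both. More precisely, the sets
\[
  A(x,l)=\{\m(x,x_0,y)\mid y\in B(x,l)\}
\]
attached to two points at distance at most $l$ always meet. We show that this alone gives Property A, provided the size of the sets is subexponential in $l$. We then obtain the bound on the size directly from the axioms. Apart from basic facts about median algebras, the only result quoted in the proof is Dilworth's theorem.

Several ingredients are borrowed. Our criterion uses Kaimanovich's averaging over radii \cite{Kai}, as do \cite[Theorem 5.3.15]{BO}, \cite{Oza} and \cite[Proposition 3.1]{SW}. The difference is that we apply it to shortest vectors in convex subsets of a Hilbert space, instead of to cardinalities. We are not aware of an earlier statement of this criterion, which was suggested by Kesten's characterisation of amenability \cite{Kes}. Counting centres of triangles is a familiar step in proofs of Rapid Decay \cite{CR,Bow14,Sap}. In particular, the subexponential bound is not a new fact: Bowditch's \cite[Proposition 9.8]{Bow14} gives a polynomial one. Our direct proof of it starts from the coordinates on an interval used by Brodzki, Campbell, Guentner, Niblo and Wright \cite{BCGNW}.

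\medskip

Section \ref{sec:prelim} fixes the terminology and Section \ref{sec:criter} proves the criterion. The counting is done for finite median algebras in Section \ref{sec:med}, and is transferred to coarse median spaces in Section \ref{sec:coarse}, which ends with the theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\N=\{1,2,\dots\}$, and $B(x,r)$ is a closed ball in a metric space $(X,\rho)$. A \emph{path of $n$ steps} from $x$ to $y$ is any sequence $x=z_0,z_1,\dots,z_n=y$; its \emph{steps} are the pairs $z_{k-1},z_k$.

\subsection{Median algebras}\label{subsec:med}

A \emph{median algebra} is a set $\Pi$ with a map $\m:\Pi^3\to\Pi$ satisfying:
\begin{itemize}
  \item[(M1)] $\m$ is symmetric in its three arguments;
  \item[(M2)] $\m(a,a,b)=a$;
  \item[(M3)] $\m(a,b,\m(u,v,w))=\m(\m(a,b,u),\m(a,b,v),w)$.
\end{itemize}
An example is $\R^d$, where $\m$ takes the middle value in each coordinate.

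The \emph{interval} $[a,b]$ consists of the points $u$ with $\m(a,b,u)=u$. A set is \emph{convex} if it contains the interval between any two of its points. A \emph{wall} is a partition of $\Pi$ into two non-empty convex sets, called \emph{half-spaces}. Two walls \emph{cross} if each half-space of one meets each half-space of the other, and $\Pi$ has \emph{rank at most $d$} if every family of pairwise crossing walls has at most $d$ members. We always take $d\geq1$.

We use three standard facts (see \cite[Sections 4--6]{Bow13}): intervals are convex; $\m(a,b,u)\in[a,b]$ for all $u$; and any two distinct points are separated by a wall. By the second, a half-space contains $\m(u,v,w)$ exactly when it contains at least two of $u,v,w$.

\subsection{Coarse median spaces}\label{subsec:coarse}

Following \cite{Bow13}, a \emph{coarse median space of rank at most $d$} is a metric space $(X,\rho)$ with a map $\m:X^3\to X$, for which there are constants $K\geq1$ and $H(0),H(1),\ldots\geq0$ as follows.
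\begin{itemize}
  \item[(C1)] For all $x,y,z,x',y',z'\in X$,
  \[
    \rho(\m(x,y,z),\m(x',y',z'))\leq K\bigl(\rho(x,x')+\rho(y,y')+\rho(z,z')\bigr)+H(0).
  \]
  \item[(C2)] Every $F\subset X$ with $1\leq|F|\leq p$ admits a finite median algebra $(\Pi,\m_\Pi)$ of rank at most $d$ and maps $\pi:F\to\Pi$, $\sigma:\Pi\to X$, with
  \[
    \rho(\sigma\m_\Pi(u,v,w),\m(\sigma u,\sigma v,\sigma w))\leq H(p),\qquad \rho(x,\sigma\pi x)\leq H(p)
  \]
  for all $u,v,w\in\Pi$ and $x\in F$.
\end{itemize}
As in \cite{Bow13,SW}, we assume that $\m$ satisfies (M1) and (M2). This loses nothing. By (C1) and the case $p=3$ of (C2), both hold up to a uniformly bounded error. They can therefore be enforced by a bounded change of $\m$, which affects only $H$.

\subsection{Property A}

A metric space $X$ is \emph{uniformly locally finite} if $\sup_x|B(x,r)|<\infty$ for every $r$. For such spaces we use the same form of Yu's \emph{Property A} \cite{Yu} as \cite{SW}; see \cite[Theorem 1.2.4]{Wil}. It asks that for all $R,\eps>0$ there be a number $S$ and unit vectors $\xi(x)\in\ell^1(X)$, $x\in X$, such that $\xi(x)$ is supported in $B(x,S)$, and $\|\xi(x)-\xi(y)\|_1\leq\eps$ whenever $\rho(x,y)\leq R$.

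\subsection{Geodesicity and growth}\label{subsec:geod}

The space $X$ is \emph{quasigeodesic} if there are $G_1\geq1$ and $G_2\geq0$ such that any $x,y\in X$ are the endpoints of a map $\gamma:[0,T]\to X$ with
\[
  G_1^{-1}|s-t|-G_2\leq\rho(\gamma(s),\gamma(t))\leq G_1|s-t|+G_2.
\]
Here $T\leq G_1(\rho(x,y)+G_2)$. Cutting $[0,T]$ into $n$ equal pieces gives, for any $n\in\N$, a path $x=z_0,\dots,z_n=y$ with
\begin{equation}\label{eq:path}
  \rho(z_{k-1},z_k)\leq G\bigl(\rho(x,y)/n+1\bigr)\qquad(1\leq k\leq n),
\end{equation}
where $G$ depends only on $G_1,G_2$. In particular, each point of $B(x,r)$ is reached from $x$ in $\lfloor r\rfloor+1$ steps of length at most $2G$. So if $X$ is also uniformly locally finite, then
\begin{equation}\label{eq:growth}
  |B(x,r)|\leq\beta^{r+1},\qquad\text{where }\beta=\sup_z|B(z,2G)|.
\end{equation}
Thus the growth hypothesis of \cite{SW} follows from the other hypotheses, and we shall omit it.

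\section{A criterion}\label{sec:criter}

\begin{proposition}\label{prop:criterion}
Let $X$ be a uniformly locally finite metric space, and let sets $A(x,l)\subset X$ be given for $x\in X$ and $l\in\N$. Assume that:
\begin{itemize}
  \item[(i)] $A(x,l)\subset B(x,S_l)$, for some $S_l$ independent of $x$;
  \item[(ii)] $A(x,l)\cap A(y,l)\neq\emptyset$ whenever $\rho(x,y)\leq l$;
  \item[(iii)] $M(l)=\sup_x|A(x,l)|$ satisfies $\frac1l\log M(l)\to0$ as $l\to\infty$.
\end{itemize}
Then $X$ has Property A.
\end{proposition}

The example to keep in mind is the vertex set of a uniformly locally finite CAT(0) cube complex of dimension $d$, with $A(x,l)=[x,x_0]\cap B(x,l)$ for a fixed vertex $x_0$. The median of $x,x_0,y$ gives (ii). Intervals embed isometrically in $\Z^d$ \cite[Theorem 1.14]{BCGNW}, so $M(l)\leq(2l+1)^d$.

\begin{proof}
Fix $R,n\in\N$ and put $l=2nR$. We work in the real Hilbert space $\ell^2(X)$, with norm $\|\cdot\|$. Let $e_z$ be the characteristic function of $A(z,l)$. For $x\in X$ and $0\leq k\leq n$, consider the compact convex set
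\[
  C_k(x)=\conv\{e_z\mid z\in B(x,kR)\},
\]
and let $\lambda_k(x)$ be the least norm of a vector in it. Any two points $z,z'\in B(x,kR)$ are at most $l$ apart, so $\langle e_z,e_{z'}\rangle\geq1$ by (ii). Expanding the squared norm of a convex combination, and using $e_x\in C_k(x)$ for the upper bound, we get
\begin{equation}\label{eq:bounds}
  1\leq\lambda_k(x)^2\leq M(l).
\end{equation}
Write the shortest vector of $C_k(x)$ as $\lambda_k(x)u_k(x)$, with $\|u_k(x)\|=1$.

Let $\rho(x,y)\leq R$ and $k<n$. We show that if $u_k(x)$ and $u_k(y)$ are far apart, then the product of the two least norms drops at the next radius. Abbreviate $a=\lambda_k(x)$, $b=\lambda_k(y)$, $u=u_k(x)$ and $v=u_k(y)$. By the triangle inequality, both $au$ and $bv$ belong to $C_{k+1}(x)\cap C_{k+1}(y)$. Hence so does
\[
  w=\frac{b}{a+b}\,au+\frac{a}{a+b}\,bv=\frac{ab}{a+b}\,(u+v).
\]
Since $4ab\leq(a+b)^2$ and $\|u+v\|^2=4-\|u-v\|^2$, it follows that
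\[
  \lambda_{k+1}(x)\lambda_{k+1}(y)\leq\|w\|^2\leq ab\bigl(1-\tfrac14\|u-v\|^2\bigr)\leq\lambda_k(x)\lambda_k(y)\,e^{-\|u-v\|^2/4}.
\]
Take logarithms and sum over $k$. The sum telescopes, and \eqref{eq:bounds} gives
\begin{equation}\label{eq:sum}
  \sum_{k=0}^{n-1}\|u_k(x)-u_k(y)\|^2\leq4\log\frac{\lambda_0(x)\lambda_0(y)}{\lambda_n(x)\lambda_n(y)}\leq4\log M(l).
\end{equation}

Now put $\xi(x)=\frac1n\sum_{k=0}^{n-1}u_k(x)^2$, the squares being pointwise. This is a unit vector in $\ell^1(X)$, supported in $B(x,nR+S_l)$ by (i). Unit vectors $u,v\in\ell^2(X)$ satisfy $\|u^2-v^2\|_1\leq\|u+v\|\,\|u-v\|\leq2\|u-v\|$. So for $\rho(x,y)\leq R$, the Cauchy--Schwarz inequality and \eqref{eq:sum} yield
\[
  \|\xi(x)-\xi(y)\|_1\leq\frac2n\sum_{k=0}^{n-1}\|u_k(x)-u_k(y)\|\leq4\sqrt{\frac{\log M(2nR)}{n}}.
\]
For fixed $R$, condition (iii) makes this smaller than any given $\eps$ once $n$ is large.
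\end{proof}

\section{Median algebras}\label{sec:med}

In this section $(\Pi,\m)$ is a finite median algebra of rank at most $d$, and $a,b\in\Pi$ are fixed. The first lemma is a version of \cite[Theorem 1.14]{BCGNW}. Its proof uses Dilworth's theorem \cite{Dil}: a finite partially ordered set with no $d+1$ pairwise incomparable elements can be partitioned into $d$ chains, some possibly empty.

\begin{lemma}\label{lem:coordinates}
There is a median-preserving map $f=(f_1,\dots,f_d):\Pi\to\R^d$ which is injective on $[a,b]$ and satisfies $0=f_i(a)\leq f_i(u)\leq f_i(b)$ for all $i$ and all $u\in\Pi$.
\end{lemma}

\begin{proof}
Order by inclusion the half-spaces which contain $b$ but not $a$. If two of them are incomparable, their walls cross. They can therefore be partitioned into $d$ chains. Let $f_i(u)$ be the number of members of the $i$-th chain which contain $u$. The stated inequalities are clear.

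The members of the $i$-th chain are the non-empty sets $\{f_i\geq k\}$, $k\in\N$. Thus $f_i(\m(u,v,w))\geq k$ exactly when at least two of $f_i(u),f_i(v),f_i(w)$ are at least $k$, which says that $f_i$ preserves medians. Finally, two distinct points of $[a,b]$ are separated by a wall. By convexity this wall separates $a$ from $b$, so one of its sides is some $\{f_i\geq k\}$, and $f_i$ distinguishes the two points.
\end{proof}

Now let $\delta$ be any pseudometric on $\Pi$, and let $D\geq0$. Call a pair $s,t\in\Pi$ \emph{short} if
\[
  \delta(\m(u,v,s),\m(u,v,t))\leq D\qquad\text{for all }u,v\in\Pi.
\]

\begin{lemma}\label{lem:pigeonhole}
Let $n\in\N$ and $N=n^d+1$. Suppose that each of $c_1,\dots,c_N\in\Pi$ is reached from $a$ by a path of $n$ short steps. Then for some $j\neq j'$,
\[
  \delta(\m(a,b,c_j),\m(a,b,c_{j'}))\leq(2^d-1)D.
\]
\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{lem:coordinates}. For each $i$, choose a $c_j$ with $f_i(c_j)$ maximal, and consider the given path from $a$ to it. Each step $s,t$ of this path spans a closed real interval with endpoints $f_i(s),f_i(t)$. These $n$ intervals cover $[0,\max_jf_i(c_j)]$. Taking products, one interval for each $i$, we obtain at most $n^d$ boxes in $\R^d$ which cover $f(c_1),\dots,f(c_N)$. One of the boxes, say $Q$, contains $f(c_j)$ and $f(c_{j'})$ with $j\neq j'$.

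By Lemma \ref{lem:coordinates}, $f(\m(a,b,c))=f(c)$ for every $c\in\Pi$. So $\m(a,b,c_j)$ and $\m(a,b,c_{j'})$ lie in the convex set $Z=[a,b]\cap f^{-1}(Q)$, and it suffices to prove the following.

\smallskip
\textbf{Claim.} If $u,v\in Z$ and $f(u),f(v)$ differ in at most $r$ coordinates, then $\delta(u,v)\leq(2^r-1)D$.
\smallskip

We use induction on $r$. If $f(u)=f(v)$ then $u=v$, which covers the case $r=0$. Otherwise we may assume that $f_i(u)<f_i(v)$ for some $i$. The $i$-th side of $Q$ provides a short pair $s,t$ with
\[
  f_i(s)\leq f_i(u)<f_i(v)\leq f_i(t).
\]
The points $u'=\m(u,v,s)$ and $v'=\m(u,v,t)$ belong to $Z$, and $\delta(u',v')\leq D$. As $f$ preserves medians, $f_i(u')=f_i(u)$ and $f_i(v')=f_i(v)$. For the same reason, in any coordinate in which $u$ and $v$ agree, all four points agree. So each of the pairs $u,u'$ and $v',v$ differs in at most $r-1$ coordinates, and
\[
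  \delta(u,v)\leq\delta(u,u')+\delta(u',v')+\delta(v',v)\leq2(2^{r-1}-1)D+D=(2^r-1)D.\qedhere
\]
\end{proof}

\section{Coarse medians}\label{sec:coarse}

The number of points on the paths in Lemma \ref{lem:pigeonhole} is bounded in terms of $n$ and $d$. We can therefore apply the lemma in a coarse median space at any scale $l$, with an error that does not depend on $l$.

\begin{proposition}\label{prop:cover}
Let $X$ be a quasigeodesic coarse median space of rank at most $d$. There is a constant $L$, and for each $n\in\N$ a constant $E_n$, such that for all $x,x_0\in X$ and $l\in\N$ the set $\{\m(x,x_0,y)\mid y\in B(x,l)\}$ is covered by at most $n^d$ balls of radius $Ll/n+E_n$.
\end{proposition}

\begin{proof}
Put $N=n^d+1$ and $p=nN+2$, and let
\[
  D=KG(l/n+1)+(3K+2)H(p)+H(0).
\]
Take any $y_1,\dots,y_N\in B(x,l)$, and join $x$ to each of them by a path of $n$ steps as in \eqref{eq:path}. The set $F$ consisting of $x_0$ and the points of these paths has at most $p$ elements. Apply (C2) to it, obtaining $\Pi$, $\pi$ and $\sigma$, and define $\delta(u,v)=\rho(\sigma u,\sigma v)$ on $\Pi$.

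If $z,z'$ is a step of one of the paths and $u,v\in\Pi$, then (C2) and (C1) give
\begin{align*}
  \delta(\m_\Pi(u,v,\pi z),\m_\Pi(u,v,\pi z'))
  &\leq K\rho(\sigma\pi z,\sigma\pi z')+H(0)+2H(p)\\
  &\leq K\rho(z,z')+(2K+2)H(p)+H(0)\leq D.
\end{align*}
Thus $\pi$ sends steps to short pairs. By Lemma \ref{lem:pigeonhole}, with $a=\pi x$, $b=\pi x_0$ and $c_j=\pi y_j$, two of the $N$ points $\sigma\m_\Pi(\pi x,\pi x_0,\pi y_j)$ are at most $(2^d-1)D$ apart. Also, again by (C2) and (C1),
\[
  \rho\bigl(\sigma\m_\Pi(\pi x,\pi x_0,\pi y_j),\m(x,x_0,y_j)\bigr)\leq H(p)+3KH(p)+H(0)\leq D.
\]
Hence two of the $N$ points $\m(x,x_0,y_j)$ are at most $(2^d+1)D$ apart.

It follows that the set in the statement contains at most $n^d$ points with pairwise distances greater than $(2^d+1)D$. The balls of radius $(2^d+1)D$ around a maximal such family cover the set. This radius has the required form, with $L=(2^d+1)KG$.
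\end{proof}

\begin{theorem}[\v Spakula--Wright \cite{SW}]\label{thm:main}
Every uniformly locally finite quasigeodesic coarse median space $X$ of finite rank has Property A.
\end{theorem}

\begin{proof}
Fix $x_0\in X$. We apply Proposition \ref{prop:criterion} to the sets
\[
  A(x,l)=\{\m(x,x_0,y)\mid y\in B(x,l)\}.
\]
Since $\m(x,x_0,x)=x$, axiom (C1) gives condition (i) with $S_l=Kl+H(0)$. If $\rho(x,y)\leq l$, then $\m(x,x_0,y)=\m(y,x_0,x)$ lies in both $A(x,l)$ and $A(y,l)$, which is (ii). Finally, if the rank is at most $d$, Proposition \ref{prop:cover} and \eqref{eq:growth} give $M(l)\leq n^d\beta^{Ll/n+E_n+1}$ for all $l,n\in\N$. Therefore
\[
  \limsup_{l\to\infty}\frac{\log M(l)}{l}\leq\frac{L\log\beta}{n}.
\]
As $n$ is arbitrary, (iii) holds as well.
\end{proof}

\end{document}
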